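\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\whg}{\widehat{\mathfrak g}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\ot}{\otimes}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
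\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\title{Finite-Dimensional Irreducible $L$-Operators\\ for Quantum Affine Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the finite-dimensional irreducible solutions of the relation $RL_1L_2=L_2L_1R$, where $R$ is the $R$-matrix of any finite-dimensional irreducible representation $V$ of a twisted or untwisted quantum affine algebra, and $q$ is not a root of unity. No triangularity, invertibility or unitarity condition is imposed on $L$. The solutions are parametrized by two faces of the weight polytope of $V$, an isomorphism between the representations attached to these faces, and Drinfeld polynomials. For the vector representations in types $B$, $C$ and $D$ we obtain an explicit list, which extends the classification theorem of Jing, Liu and Molev.
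\end{abstract}

\section{Introduction}\label{sec:int}

The quantum affine algebras of V.~Drinfeld~\cite{d} and M.~Jimbo~\cite{j} grew out of the relation
\begin{gather}\label{rll}
R(u/v)\,L_1(u)\,L_2(v)=L_2(v)\,L_1(u)\,R(u/v)
\end{gather}
of the quantum inverse scattering method. Here $R(z)$ is a given operator on $V\ot V$, and the unknown $L(u)$ acts on $V\ot W$. A basic problem is to find all solutions whose matrix entries act irreducibly on a finite-dimensional space $W$. For the six-vertex $R$-matrix, where $\dim V=2$, the irreducible solutions were described by V.~Tarasov~\cite{t1,t2}.

In higher rank, the problem has been studied through the $R$-matrix realization of the algebra $\U_q(\whg)$; see \cite{df,fr,rtf}. Its finite-dimensional irreducible representations were described by L.~Gow and A.~Molev~\cite{gm} in type $A$, and by N.~Jing, M.~Liu and A.~Molev \cite[Theorem~3.11]{jlm} in types $B$, $C$ and $D$. The latter theorem is deduced from the classification of V.~Chari and A.~Pressley~\cite{cp} by means of the isomorphisms of \cite{jlmc,jlmbd}. Realizations with an arbitrary auxiliary representation $V$ were developed for Yangians in~\cite{w} and for quantized enveloping algebras of finite type in~\cite{grw}.

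The theorems of \cite{gm,jlm} assume considerably more than \eqref{rll}. The space $V$ is the vector representation, and two compatible solutions $L^{\pm}(u)$ are given, which are power series in $u^{\pm1}$. Their constant terms must be triangular, with mutually inverse diagonal entries. These assumptions make the Gauss decomposition available, but they do not follow from \eqref{rll}. For example, the matrix unit $e_{11}$ is a solution. Solutions with degenerate constant terms also occur in the theory of shifted quantum affine algebras~\cite{ft}. We know of no classification in higher rank which allows for them.

In this paper we classify the finite-dimensional irreducible solutions of \eqref{rll} itself, for every affine type and every finite-dimensional irreducible $V$. To each face $F$ of the weight polytope of $V$ we attach a tensor product $\U_F$ of quantum affine algebras. It acts on the sum $V_F$ of the corresponding weight spaces. Our main result, Theorem~\ref{thm:main}, says that every nonzero irreducible solution is a scalar multiple of
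\begin{gather*}
\iota_F\,L_{V_F,W}(u)\,S(u)\,p_{F'} .
\end{gather*}
Here $p_{F'}\colon V\to V_{F'}$ and $\iota_F\colon V_F\to V$ are the projection and the inclusion, $S(u)\colon V_{F'}\to V_F$ comes from an isomorphism of affine Dynkin diagrams, and $L_{V_F,W}(u)$ is the standard $L$-operator of an irreducible $\U_F$-module $W$. Apart from scalar factors, these data are unique. The entries of $L(u)$ may lie in any field of functions, and the theorem also covers pairs $L^{\pm}(u)$. Corollary~\ref{cor:bcd} makes the answer explicit for the $R$-matrices of~\cite{jlm}.

The main step is to consider the limit of the image of $L(u)$ as $u\to0$. We show that it has the form $A\ot W$, that $A\ot A$ is preserved by $R(z)$, and that this forces $A=V_F$. Several ideas are adapted from other settings. Faces of weight polytopes index the orbits in reductive monoids~\cite{r}. Operators which $q$-commute with all matrix entries underlie the representation theory of quantized function algebras~\cite{s}. Our use of braid operators follows the theory of extremal vectors~\cite{k}, and the Chevalley generators are read off from the first order terms of $L(u)$, as in~\cite{rtf}.

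Section~\ref{sec:faces} recalls the known results that we need and studies the restrictions of $R(z)$ to faces. The classification is proved in Section~\ref{sec:L}.

\section{Quantum affine algebras and their $R$-matrices}\label{sec:faces}

\subsection{Classification results}\label{subsec:known}

Let $\whg$ be an affine Kac--Moody algebra with simple roots $\al_0,\dots,\al_n$ and null root $\delta$. We use the usual numbering, except that $\al_0$ is the longest simple root in type $A_{2n}^{(2)}$. Thus $\al_0$ always occurs in $\delta$ with coefficient $1$. The invariant form on $\widehat E=\bigoplus_i\QQ\,\al_i$ induces a positive definite rational form on $E=\widehat E/\QQ\,\delta$. We fix $q\in\CC^\times$ which is not a root of unity, and a value of $\log q$. Then $q^r\ne1$ for all nonzero $r\in\QQ$. Set $q_\be=q^{(\be,\be)/2}$.

A {\em graded space} is a finite-dimensional complex vector space $V=\bigoplus_{\mu\in E}V_\mu$. When a root is used as a weight, we mean its image in $E$. Note that an operator of nonzero weight is nilpotent. We let $K_\mu$ act on $V_\nu$ by $q^{(\mu,\nu)}$, and we let $\Kc$ act on $V_\mu\ot W_\nu$ by $q^{-(\mu,\nu)}$. A graded space is {\em centered} if the sum of its weights, counted with multiplicities, is zero.

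The algebra $\U=\U_q(\whg)$, with trivial central charge, has Chevalley generators $e_i$, $f_i$, $k_i^{\pm1}$ and coproduct
\begin{gather}\label{cop}
\Delta(e_i)=e_i\ot k_i+1\ot e_i,\qquad \Delta(f_i)=f_i\ot1+k_i^{-1}\ot f_i,\qquad \Delta(k_i)=k_i\ot k_i.
\end{gather}
Its subalgebras $\U^{\geqslant0}$ and $\U^{\leqslant0}$ are generated by the $e_i,k_i^{\pm1}$ and by the $f_i,k_i^{\pm1}$, respectively. A {\em module} will always be finite-dimensional and of type $\mathbf 1$, so it is a graded space on which $k_i=K_{\al_i}$. We will use three known results.

\begin{enumerate}
\item[(F1)] \cite[Chapters~5 and~37]{l}. Every module carries invertible braid operators $T_i$, which are polynomials in $e_i,f_i,k_i^{\pm1}$ and act on weights by the simple reflections $w_i$. They implement Lusztig's automorphisms of $\U$. We have $T_i^{\pm1}(a\ot b)=T_i^{\pm1}a\ot T_i^{\pm1}b$ if both $a$ and $b$ are killed by $e_i$, or both are killed by $f_i$, or one of them is killed by $e_i$ and $f_i$. We call the operators $Te_jT^{-1}$ and $Tf_jT^{-1}$ {\em root vectors}, where $T$ is any product of the $T_i^{\pm1}$.

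\item[(F2)] \cite{b,cp,cpt,da}. The Drinfeld generators $x^{\pm}_{i,m}$, $i=1,\dots,n$, act as scalar multiples of root vectors of weights $\pm\al_i$. In an irreducible module, the common kernel of the $x^+_{i,m}$ is a line. It is spanned by the {\em highest vector}, which generates the module under the $x^-_{i,m}$. Irreducible modules are parametrized by their Drinfeld polynomials.

\item[(F3)] \cite{bt,bo}. An irreducible module remains irreducible over $\U^{\geqslant0}$ and over $\U^{\leqslant0}$, and it is determined by either restriction. Every finite-dimensional irreducible representation of $\U^{\geqslant0}$ becomes such a restriction after the $k_i$ are multiplied by suitable nonzero constants.
\end{enumerate}

We will also need tensor products of quantum affine algebras. An {\em affine base} is a finite, possibly empty, set $\Pi\subset\widehat E$ which is a union of mutually orthogonal {\em components}. Each component is required to have an indecomposable affine Cartan matrix, with null root a positive multiple of $\delta$. Let $\U_\Pi$ be the tensor product of the quantum affine algebras of the components, with generators $e_\be,f_\be,k_\be^{\pm1}$ and parameters $q_\be$ for $\be\in\Pi$. Its modules are graded spaces on which $k_\be=K_\be$. An irreducible module is a tensor product of irreducible modules over the components, so (F1)--(F3) apply to it. It becomes centered after a shift of the grading.

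\subsection{$R$-matrices and standard $L$-operators}\label{subsec:R}

A {\em gradation} is a linear function $s\colon\widehat E\to\QQ$ with $s(\delta)=1$. For a $\U_\Pi$-module $V$, let $V(u)$ denote the same space with $e_\be$ and $f_\be$ acting as $u^{-s(\be)}e_\be$ and $u^{s(\be)}f_\be$. Unless stated otherwise, we use the {\em homogeneous} gradation $s(\al_i)=\delta_{i0}$. A gradation is {\em positive} if $s(\be)>0$ for all $\be\in\Pi$, and {\em principal} if it is constant on each component of $\Pi$. Principal gradations exist and are positive.

Two gradations differ by a linear function $\eta$ on $E$. Passing from $s$ to $s+\eta$ conjugates the action by $u^{-\eta}$, the operator equal to $u^{-\eta(\mu)}$ on $V_\mu$. Operators between such spaces will be transformed accordingly. Fractional powers of $u$ are taken in the field of Puiseux series.

The universal $R$-matrix \cite{d,da,fr} has the form $\Theta\,\Kc$, where
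\begin{gather*}
\Theta=\sum_\ga\Theta_\ga=1-\sum_{\be\in\Pi}\big(q_\be-q_\be^{-1}\big)\,f_\be\ot e_\be+\cdots .
\end{gather*}
The term $\Theta_\ga$ has multidegree $\ga$ in the $f_\be$ in the first factor, and multidegree $\ga$ in the $e_\be$ in the second. For a module $V$ and a graded $\U_\Pi^{\geqslant0}$-module $W$, let $L_{V,W}(u)$ be the action of $\Theta\,\Kc$ on $V(u)\ot W$. This is an invertible series of weight zero, and
\begin{gather}\label{int}
L_{V,W}(u)\,\Delta(x)=\Delta^{\op}(x)\,L_{V,W}(u)
\end{gather}
for $x\in\U_\Pi^{\geqslant0}$. If $W$ is a $\U_\Pi$-module, then \eqref{int} holds for all $x\in\U_\Pi$.

\begin{Lemma}\label{lem:uni}
Let $V$ be an irreducible $\U_\Pi$-module, and let $Y$ and $Y'$ be graded $\U_\Pi^{\geqslant0}$-modules. Suppose that a Puiseux series $Z(u)\colon V(u)\ot Y\to V(u)\ot Y'$ of weight zero commutes with all $\Delta(e_\be)$. Then $Z(u)=1\ot z(u)$, where the coefficients of $z(u)$ are $\U_\Pi^{\geqslant0}$-homomorphisms.
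\end{Lemma}

\begin{proof}
Use a positive gradation, and suppose that $Z_r$ is the lowest coefficient of $Z(u)$ outside $1\ot\Hom(Y,Y')$. Then $[e_\be\ot K_\be,Z_r]\in1\ot\Hom(Y,Y')$. In weight bases of $Y$ and $Y'$, each entry of $Z_r$ is therefore an operator $X$ on $V$, of some weight $\ga$, such that
\begin{gather*}
e_\be X-q^{(\be,\ga)}Xe_\be=c_\be\in\CC .
\end{gather*}
If $c_\be\ne0$, then $\ga=-\be$. For a nonzero $y\in\ker e_\be$ we then get $e_\be X^jy=c_\be(1+p+\dots+p^{j-1})X^{j-1}y$ with $p=q^{-(\be,\be)}$, which contradicts the nilpotency of $X$. Hence all $c_\be$ vanish, and $\ker X$ is $\U_\Pi^{\geqslant0}$-stable. By (F3), $X$ is zero if $\ga\ne0$ and is a scalar if $\ga=0$. This contradicts the choice of $Z_r$. Thus $Z(u)=1\ot z(u)$, and the last assertion follows from \eqref{cop}.
\end{proof}

If $V$ and $W$ are irreducible modules, the lemma shows that $L_{V,W}(u)$ spans the space of weight zero solutions of the linear equations \eqref{int}. Hence, as is well known, it is a scalar multiple of a rational function, which we denote by $\overline L_{V,W}(u)$.

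The {\em $R$-matrix} $R_V(z)$, $z=u/v$, is the corresponding operator on $V(u)\ot V(v)$, normalized by
\begin{gather*}
R_V(z)\,\zeta\ot\zeta=q^{-(\la,\la)}\,\zeta\ot\zeta .
\end{gather*}
Here $\zeta$ is a vector whose weight $\la$ is {\em extremal}, that is, a vertex of the convex hull of the weights. By (F1), the choice of $\zeta$ does not matter. The Yang--Baxter equation shows that $L_{V,W}(u)$ satisfies \eqref{rll} with $R=R_V$, for every graded $\U_\Pi^{\geqslant0}$-module $W$.

In a positive gradation, the expansions at $z=0$ and at $z=\infty$ are
\begin{gather}\label{exp}
R_V(z)=r_0(z)\,\Theta\,\Kc\qquad\text{and}\qquad R_V(z)^{-1}=r_\infty(z)\,\Theta_{21}\,\Kc ,
\end{gather}
where $r_0$ and $r_\infty$ are scalar series with nonzero constant terms. In particular, $R_V(0)=\Kc$, and $R_V(\infty)$ is a nonzero multiple of $\Kc^{-1}$. If $0<\ep\leqslant s(\be)$ for all $\be\in\Pi$, then
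\begin{gather}\label{first}
R_V(z)=\Big(1-z^{\ep}\sum_{s(\be)=\ep}\big(q_\be-q_\be^{-1}\big)f_\be\ot e_\be+\text{higher powers of $z$}\Big)\,\Kc .
\end{gather}

Let $\sigma\colon\Pi'\to\Pi$ be a bijection of affine bases which preserves inner products and the null roots of the components. Together with constants $c_\be\in\CC^\times$, it defines a Hopf algebra isomorphism
\begin{gather*}
\varphi\colon\ \U_{\Pi'}\to\U_\Pi,\qquad e_\be\mapsto c_\be\,e_{\sigma\be},\qquad f_\be\mapsto c_\be^{-1}f_{\sigma\be},\qquad k_\be\mapsto k_{\sigma\be}.
\end{gather*}

\begin{Definition}\label{def:diag}
Let $A$ and $A'$ be irreducible modules over $\U_\Pi$ and $\U_{\Pi'}$ whose extremal weights have the same length. A {\em diagram map} is an invertible operator $S(u)\colon A'(u)\to A(u)$ such that $S(u)\,x=\varphi(x)\,S(u)$ for all $x\in\U_{\Pi'}$, for some isomorphism $\varphi$ of this form.
\end{Definition}

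In principal gradations these equations do not involve $u$. So a diagram map for $\varphi$ exists exactly when $A'\cong\varphi^*A$, and it is then unique up to a scalar factor. It can be taken constant in principal gradations, and rational in $u$ when the degrees $s(\be)$ are integers. The uniqueness of the $R$-matrix gives
\begin{gather}\label{RSS}
R_A(u/v)\,S_1(u)\,S_2(v)=S_2(v)\,S_1(u)\,R_{A'}(u/v).
\end{gather}

\subsection{Faces of the weight polytope}\label{subsec:faces}

From now on, $V$ is a fixed irreducible $\U$-module and $R(z)=R_V(z)$. A {\em face} is a nonempty face $F$ of the convex hull of the weights of $V$; the whole polytope is allowed. Set $V_F=\bigoplus_{\mu\in F}V_\mu$. Let $\iota_F$ and $p_F$ be the inclusion and the graded projection, and let $\varpi_F$ be the sum of the weights of $V_F$ with multiplicities. Since $V_F\ot V_F$ is a sum of weight spaces of $V\ot V$, the operator $R(z)$ preserves it and commutes with the projection onto it.

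\subsubsection{Stable subspaces}

A pair $(A,B)$ of nonzero graded subspaces of $V$ is {\em stable} if $R(z)$ preserves $A\ot B$. This property does not depend on the gradation.

\begin{Proposition}\label{prop:stable}
If $(A,A)$ and $(A,B)$ are stable, then $A=B=V_F$ for a face $F$. Moreover, every face $F$ has the following properties.
\begin{enumerate}\itemsep=0pt
\item[$1.$] The function $(\varpi_F,\cdot)$ attains its maximum on the polytope exactly on $F$.
\item[$2.$] The root vectors with weights orthogonal to $\varpi_F$ preserve $V_F$, and no proper nonzero graded subspace of $V_F$ is preserved by all of them.
\end{enumerate}
\end{Proposition}

\begin{proof}
In \eqref{exp}, the terms $\Theta_\ga$ are distinguished by the power of $z$ and by the weight in the first factor. Hence each of them preserves $A\ot B$, and so
\begin{gather}\label{efAB}
f_iA\ot e_iB\subset A\ot B,\qquad e_iA\ot f_iB\subset A\ot B,\qquad i=0,\dots,n.
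\end{gather}
Let $\varpi$ be the sum of the weights of $A$. Applying \eqref{efAB} first to $(A,A)$ and then to $(A,B)$, we find four possibilities for each $i$.
\begin{enumerate}\itemsep=0pt
\item[(a)] $e_iA=0$ and $f_iA\ne0$. Then $(\varpi,\al_i)>0$ and $f_iA\not\subset A$, so $e_iB=0$.
\item[(b)] $f_iA=0$ and $e_iA\ne0$. Then $(\varpi,\al_i)<0$ and $f_iB=0$.
\item[(c)] $e_iA\ne0$ and $f_iA\ne0$. Then $e_i$ and $f_i$ preserve both $A$ and $B$, and $(\varpi,\al_i)=0$.
\item[(d)] $e_iA=f_iA=0$. Then $(\varpi,\al_i)=0$. For $x=e_i$ or $f_i$, both $\Delta(x)$ and $\Delta^{\op}(x)$ act on $A\ot V$ as $1\ot x$, so $(A,B+xB)$ is stable.
\end{enumerate}
In every case the pair $(T_i^{\pm1}A,T_i^{\pm1}B)$ is stable. In case (c) it equals $(A,B)$. In the other cases use (F1) and the fact that $R(z)$ intertwines the actions of $T_i$ defined by $\Delta$ and $\Delta^{\op}$.

We may therefore apply (a)--(d) to $(T^{-1}A,T^{-1}B)$ for any product $T$ of the $T_i^{\pm1}$. For a root vector $x$ of weight $\be$ this gives the following. If $(\varpi,\be)>0$, then $xB=0$. If $(\varpi,\be)=0$, then $xA\subset A$ and $(A,B+xB)$ is stable, and $xB\subset B$ unless $xA=0$.

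After applying a suitable $T$, we may assume that $(\varpi,\al_i)\geqslant0$ for $i=1,\dots,n$. Let $J$ be the set of these $i$ with $(\varpi,\al_i)=0$, and let $F$ be the face on which $(\varpi,\cdot)$ is maximal. Let $\widehat A$ be the sum of all graded subspaces $B'$ such that $(A,B')$ is stable. Both $A$ and $\widehat A$ are killed by the $x^+_{i,m}$ with $i\notin J$, and are preserved by the $x^\pm_{i,m}$ with $i\in J$.

By (F2), any nonzero weight vector is taken to a nonzero multiple of the highest vector by a monomial in the $x^+_{i,m}$. For a vector of $\widehat A$, only indices $i\in J$ can occur. Hence $\widehat A\subset V_F$, and $A$ contains the highest vector. This vector generates $V_F$ under the $x^-_{i,m}$ with $i\in J$, so $A=\widehat A=V_F$. The same raising and lowering argument proves property~2 for $F$. Finally, $B\subset A$ is preserved by every root vector of weight orthogonal to $\varpi$, since those which kill $A$ also kill $B$. Thus $B=A$.

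Taking $A=B=V_F$ for an arbitrary face $F$ gives properties~1 and~2 in general.
\end{proof}

\subsubsection{The algebra attached to a face}

The real roots of $\whg$ orthogonal to $\varpi_F$ form a union of mutually orthogonal affine root systems~\cite{m}. Its positive roots determine a base. Discard the components of this base which are orthogonal to all weights of $V_F$, and denote the rest by $\Pi_F$. This is an affine base, and we set $\U_F=\U_{\Pi_F}$. The reflections in the roots of $\Pi_F$ preserve $F$ by Proposition~\ref{prop:stable}. Since components are connected, it follows that no $\be\in\Pi_F$ is orthogonal to all weights of $V_F$.

In untwisted types, and for faces containing the highest weight, the next statement is essentially the known property of diagram subalgebras; cf.~\cite{cpm}. We give a proof which covers all cases.

\begin{Proposition}\label{prop:levi}
The graded space $V_F$ has the structure of an irreducible $\U_F$-module such that $R_{V_F}(z)$ is the restriction of $R(z)$ to $V_F\ot V_F$.
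\end{Proposition}

\begin{proof}
Let $\be\in\Pi_F$. Call operators $e,f$ on $V_F$ of weights $\be,-\be$ a {\em $\be$-pair} if
\begin{gather*}
[e,f]=\frac{K_\be-K_\be^{-1}}{q_\be-q_\be^{-1}}
\end{gather*}
and $R(u/v)\Delta(x)=\Delta^{\op}(x)R(u/v)$ on $V_F(u)\ot V_F(v)$ for $x=e,f$. Here the coproducts and the powers of $u$ and $v$ are those prescribed for $e_\be$ and $f_\be$.

{\em Existence.} If $\be=\al_i$, take the restrictions of $e_i$ and $f_i$. Next, suppose that $(\varpi_F,\al_i)\ne0$. Then $w_i\Pi_F=\Pi_{w_iF}$, and $V_F$ is killed by $e_i$ or by $f_i$. By (F1), the operator $T_i\ot T_i$ on $V(u)\ot V(v)$ identifies the restrictions of $R(u/v)$ for the faces $F$ and $w_iF$. It therefore takes $\be$-pairs to $w_i\be$-pairs. Now, if $\be$ is not simple, choose $i$ with $(\be,\al_i)>0$. Then $(\varpi_F,\al_i)\ne0$, since otherwise $\al_i$ and $\be$ would be distinct elements of the same base. As $w_i\be$ has smaller height, $\be$-pairs exist by induction.

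{\em Relations.} Take $e$ from a $\be$-pair and $f'$ from a $\ga$-pair, and put $Y=[e,f']$ and $r=s(\ga-\be)$. Commuting the two coproducts gives
\begin{gather*}
R(z)\big(z^r\,Y\ot K_\be+K_\ga^{-1}\ot Y\big)=\big(z^r\,Y\ot K_\ga^{-1}+K_\be\ot Y\big)R(z).
\end{gather*}
Use a positive gradation and compare the lowest powers of $z$. For $r<0$, $r>0$ and $r=0$, respectively, we obtain
\begin{gather*}
Y\ot\big(K_\ga-K_\ga^{-1}\big)=0,\qquad \big(K_\be-K_\be^{-1}\big)\ot Y=0,\qquad
Y\ot\big(K_\ga-K_\ga^{-1}\big)=\big(K_\be-K_\be^{-1}\big)\ot Y.
\end{gather*}
If $\be\ne\ga$, then $Y$ has nonzero weight, so $Y=0$ in all three cases. If $\be=\ga$, then $Y$ is a multiple of $K_\be-K_\be^{-1}$.

On a finite-dimensional $\U_q(\mathfrak{sl}_2)$-module, an operator of negative weight which commutes with $e$ is zero. So is an operator of positive weight which commutes with $f$. Hence any two $\be$-pairs are related by $(e',f')=(c\,e,c^{-1}f)$ with $c\in\CC^\times$. Fix one pair $(e_\be,f_\be)$ for each $\be$. The Serre relations follow from the same fact. Indeed, the relations already proved imply that the Serre element in $e_\be$ and $e_\ga$, linear in $e_\ga$, commutes with $f_\be$, and its weight has positive inner product with $\be$. The same argument applies to the $f_\be$. So $V_F$ is a $\U_F$-module.

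{\em Irreducibility.} Let $\Ac_F\subset\End V_F$ be generated by the $e_\be$, the $f_\be$ and all $K_\mu$. If $(\varpi_F,\al_i)\ne0$, then $T_i\Ac_FT_i^{-1}=\Ac_{w_iF}$ by the uniqueness of pairs. If $(\varpi_F,\al_i)=0$, the same equality holds, because $w_iF=F$ and the restrictions of $e_i$, $f_i$ and $T_i$ lie in $\Ac_F$. Hence $\Ac_F$ contains the restriction of every root vector of weight orthogonal to $\varpi_F$. By Proposition~\ref{prop:stable}, it acts irreducibly. In particular, differences of weights of $V_F$ lie in the span of $\Pi_F$. The $K_\be$ therefore separate these weights, and $\Ac_F$ is the image of $\U_F$.

The assertion about $R$-matrices now follows from their uniqueness, since a vertex of $F$ is an extremal weight of $V$.
\end{proof}

We fix such a module structure on each $V_F$.

\section{Irreducible $L$-operators}\label{sec:L}

\begin{Definition}\label{def:fam}
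Let $W$ be a nonzero finite-dimensional vector space, and let $\KK_a$ be a collection of fields containing $\CC(u)$. A {\em family of $L$-operators} on $W$ consists of elements $L^a(u)\in\End(V\ot W)\ot\KK_a$, not all zero, such that
\begin{gather}\label{fam}
R(u/v)\,L^a_1(u)\,L^b_2(v)=L^b_2(v)\,L^a_1(u)\,R(u/v)
\end{gather}
for all $a$ and $b$. This is an identity over the field of fractions of $\KK_a\ot_\CC\KK_b$, where $u$ and $v$ denote the variable in the first and second factor. The {\em coefficients} of the family are the operators $\omega(L^a)\in\End W$, where $\omega$ is any $\CC$-linear function on $\End V\ot\KK_a$. The family is {\em irreducible} if its coefficients act irreducibly on $W$.
\end{Definition}

Examples are a single Laurent series, a single meromorphic function on a domain, and a pair $L^\pm(u)$ over $\CC((u^{\pm1}))$. Since $R_{21}(z^{-1})R(z)$ is a scalar, the relations \eqref{fam} for $(a,b)$ and $(b,a)$ are equivalent.

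In Sections~\ref{subsec:rat} and~\ref{subsec:red} we fix an irreducible family and put $d=\dim W$.

\subsection{Rationality}\label{subsec:rat}

Consider the linear equations
\begin{gather}\label{H}
R(u/v)\,L^a_1(u)\,H_2(v)=H_2(v)\,L^a_1(u)\,R(u/v)\qquad\text{for all $a$}
\end{gather}
on an operator $H(v)$ on $V\ot W$. After we clear denominators and apply the functions $\omega$, they have coefficients in $\CC(v)$. Let $\Hc$ be the space of their solutions over $\CC(v)$. The solutions over a larger field are obtained by extending scalars, so $L^b\in\Hc\ot_{\CC(v)}\KK_b$.

The entries of a nonzero $L^a$ generate a finitely generated algebra over $\CC(u)$. By the Nullstellensatz, this algebra has a homomorphism to $\overline{\CC(u)}$ which does not kill $L^a$. Embedding $\overline{\CC(u)}$ into the field of Puiseux series, we obtain a nonzero operator $L(u)$ over some field $\CC((u^{1/m_0}))$. It is a solution of \eqref{H}, and
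\begin{gather}\label{LH}
R(u/v)\,L_1(u)\,H_2(v)=H_2(v)\,L_1(u)\,R(u/v)
\end{gather}
for every solution $H$ of \eqref{H}. Put $m=m_0\,(d\dim V)!$ and $\FF=\CC((v^{1/m}))$, and write $\Hc_\FF=\Hc\ot_{\CC(v)}\FF$.

Choose a positive gradation whose difference $\eta$ from the homogeneous one takes pairwise distinct values modulo $\frac1m\ZZ$ on the weights of $V$. It suffices to take $\eta(\al_1),\dots,\eta(\al_n)$ positive, small and generic. Until the end of Section~\ref{subsec:red}, all operators are written in this gradation. The elements of $\Hc_\FF$ then become Laurent series in $t=v^{1/h}$ for a suitable multiple $h$ of $m$. We adjoin $u^{1/h}$ to the fields $\KK_a$.

The {\em limit} of a subspace $M\subset(V\ot W)((t))$ is the space of constant terms of the elements of $M\cap(V\ot W)[[t]]$. It has the same dimension as $M$.

\begin{Lemma}\label{lem:lim}
For each nonzero $H\in\Hc_\FF$, the limits of $\im H$ and $\ker H$ have the form $A_H\ot W$ and $C_H\ot W$, where $A_H$ and $C_H$ are graded subspaces of $V$.
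\end{Lemma}

\begin{proof}
The image and the kernel are obtained by applying $v^{-\eta}$ to subspaces defined over $\FF$. The automorphism $t\mapsto e^{2\pi im/h}t$ fixes $\FF$ and does not change limits. Hence both limits are preserved by $e^{2\pi im\eta}\ot1$. By the choice of $\eta$, they are graded by the weights of $V$.

Multiply $R(u/v)$ by a scalar so that it becomes a polynomial in $(v/u)^{1/h}$ with constant term $\Kc^{-1}$. Applying $\omega$ in the first factor of \eqref{H}, we get
\begin{gather}\label{rho}
\rho\,H=H\rho',\qquad \rho=\omega\big(R\,L_1^a\big),\qquad \rho'=\omega\big(L_1^a\,R\big).
\end{gather}
Here $\rho$ and $\rho'$ are polynomials in $t$. At $t=0$ they act on $V_\mu\ot W$ as $1\ot\omega(K_\mu L^a)$ and $1\ot\omega(L^aK_\mu)$. For fixed $\mu$, either set of operators generates $1\ot\End W$ by Burnside's theorem. Since $\rho$ preserves $\im H$ and $\rho'$ preserves $\ker H$, the lemma follows.
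\end{proof}

Let $\iota$ be the inclusion of $A_H$ into $V$, and let $p$ be a graded projection onto $A_H$. Let $\iota'$ be the inclusion of a graded complement to $C_H$. The lemma shows that $H^\circ=pH\iota'$ is invertible. It also shows that the operator
\begin{gather}\label{Phi}
\Phi_H=H\iota'(H^\circ)^{-1}\colon\ A_H\ot W\to V\ot W
\end{gather}
has image $\im H$, satisfies $p\,\Phi_H=1$, and is a power series in $t$ with constant term $\iota$.

\begin{Lemma}\label{lem:key}
For each nonzero $H\in\Hc_\FF$, the pair $(A_L,A_H)$ is stable.
\end{Lemma}

\begin{proof}
Put $A=A_L$, $B=A_H$, $x=u^{1/h}$ and $\Oc=\CC[[x,t]]$. We work over the field of fractions of $\Oc$. Maps with subscript $1$ are attached to $L(u)$, and maps with subscript $2$ to $H(v)$. Let $N=\im L_1H_2$ and $N'=\im H_2L_1$. By \eqref{LH} we have $N'=RN$, and so
\begin{gather*}
N\subset\im L_1\cap R^{-1}\im H_2 .
\end{gather*}
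Along $t=0$, the operator $R$ is regular and equal to a nonzero multiple of $\Kc^{-1}$. Hence the limit of $N$ as $t\to0$, taken over $\CC((x))$, lies in $\im L_1\cap(V\ot B\ot W)$. This gives $\dim N\leqslant d\,\dim A\,\dim B$.

Consider the following maps from $A\ot B\ot W$ to $V\ot V\ot W$:
\begin{gather*}
\Xi=L_1\iota'_1\,\Phi_2\,(L_1^\circ)^{-1},\qquad \Xi'=H_2\iota'_2\,\Phi_1\,(H_2^\circ)^{-1}.
\end{gather*}
Their images lie in $N$ and $N'$, and $p_1p_2\,\Xi=p_1p_2\,\Xi'=1$. The dimension bound shows that the images are equal to $N$ and $N'$. Therefore
\begin{gather}\label{Xi}
\Xi=R^{-1}\Xi'\big(p_1p_2R^{-1}\Xi'\big)^{-1},\qquad \Xi'=R\,\Xi\,\big(p_1p_2R\,\Xi\big)^{-1}.
\end{gather}

By construction, $\Xi$ has entries in $\Oc[x^{-1}]$ and equals $\Phi_1\iota_2$ at $t=0$. Likewise, $\Xi'$ has entries in $\Oc[t^{-1}]$ and equals $\iota_1\Phi_2$ at $x=0$. Along $x=0$ we have $R=\Kc$, so $p_1p_2R^{-1}\Xi'$ is regular and invertible there. The first formula in \eqref{Xi} then shows that $\Xi$ has no pole along $x=0$. Thus $\Xi$ has entries in $\Oc$, and its constant term is $\iota_1\iota_2$. The second formula gives the same conclusion for $\Xi'$.

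Finally, substitute $x=ct$ in the identity $R\,\Xi=\Xi'\,p_1p_2R\,\Xi$, where $c\in\CC$ is generic. The operator $R$ then depends only on $c$. Setting $t=0$ shows that it preserves $A\ot B$.
\end{proof}

\begin{Proposition}\label{prop:rat}
There are faces $F$ and $F'$ such that $A_L=V_F$ and $C_L=\ker p_{F'}$. The space $\Hc$ is one-dimensional.
\end{Proposition}

\begin{proof}
By Lemma~\ref{lem:key} and Proposition~\ref{prop:stable}, there is a face $F$ with $A_H=A_L=V_F$ for all nonzero $H\in\Hc_\FF$.

The transpose of $R_V(z)$ is the $R$-matrix of the dual module $V^*$. So the transposes of the $L^a$ form an irreducible family for $V^*$ on the space $W^*$. The limit of the image of the transpose of $H$ is the annihilator of $C_H\ot W$. Applying the first assertion to this family, we obtain a face $F'$ with $C_H=\ker p_{F'}$ for all nonzero $H\in\Hc_\FF$.

Thus $p_FH\iota_{F'}$ is invertible for every nonzero $H\in\Hc_\FF$. Now let $H\in\Hc$. By the choice of $m$ and Puiseux's theorem, there is $c\in\FF$ such that $p_F(H-cL)\iota_{F'}$ is singular. Hence $H=cL$.
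\end{proof}

All members of the family are therefore scalar multiples of one operator, which is rational in the homogeneous gradation. From now on $L(u)$ denotes this operator, and we replace the family by $L(u)$ alone.

\subsection{Reduction to faces}\label{subsec:red}

Call $(\xi,\xi',g)\in E\times E\times\mathrm{GL}(W)$ a {\em symmetry} if $g\,L\,g^{-1}=K_\xi\,L\,K_{\xi'}^{-1}$, where the operators $K$ act on $V$. Symmetries form a group.

\begin{Lemma}\label{lem:sym}
The weights $\mu_1,\dots,\mu_k$ of $V_F$ and $\nu_1,\dots,\nu_k$ of $V_{F'}$, listed with multiplicities, can be numbered so that $(\mu_i,\mu_j)=(\nu_i,\nu_j)$ for all $i,j$ and there exist symmetries $(\mu_i,\nu_i,g_i)$ with pairwise commuting $g_i$.
\end{Lemma}

\begin{proof}
Consider the pairs $(\rho,\rho')$ of \eqref{rho}, together with the pairs $\big(K_\xi^{-1}\ot g,\ K_{\xi'}^{-1}\ot g\big)$ for all symmetries. Each of them satisfies $\rho L=L\rho'$. So the free algebra on this set of pairs acts on $M=\im L(v)$ through the operators $\rho$, and it preserves the two lattices
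\begin{gather*}
M\cap(V\ot W)[[t]]\qquad\text{and}\qquad L(v)\big((V\ot W)[[t]]\big).
\end{gather*}
Their reductions modulo $t$ are $V_F\ot W$, with the action of the $\rho|_{t=0}$, and $V_{F'}\ot W$, with the action of the $\rho'|_{t=0}$. Each is a direct sum of irreducible modules of dimension $d$, one for each $\mu_i$ or $\nu_i$.

By the Brauer--Nesbitt theorem, the two reductions have the same composition factors. After renumbering, we get isomorphisms $g_i\in\mathrm{GL}(W)$ between the summands. They satisfy
\begin{gather*}
g_i\,L\,K_{\nu_i}=K_{\mu_i}L\,g_i\qquad\text{and}\qquad q^{-(\xi',\nu_i)}g_i\,g=q^{-(\xi,\mu_i)}g\,g_i
\end{gather*}
for every symmetry $(\xi,\xi',g)$. The first equation says that $(\mu_i,\nu_i,g_i)$ is a symmetry. Taking determinants in the second gives $(\xi,\mu_i)=(\xi',\nu_i)$, and hence $g_ig=gg_i$. It remains to apply this to the symmetries $(\mu_j,\nu_j,g_j)$.
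\end{proof}

\begin{Proposition}\label{prop:supp}
We have $L=\iota_FL^\circ p_{F'}$, where $L^\circ\colon V_{F'}\ot W\to V_F\ot W$ is invertible.
\end{Proposition}

\begin{proof}
Put $\bar p=1-\iota_Fp_F$, and let $W'$ be the sum of the images of all coefficients of $\bar pL$. By \eqref{Phi} and the identity $L=\Phi_L\,p_FL$, this is also the sum of the images of the coefficients of $\bar p\,\Phi_L$.

We first show that $W'\ne W$. The product of the symmetries in Lemma~\ref{lem:sym} has the form $(\varpi_F,\varpi_{F'},g)$. Hence $g\,\Phi_L\,g^{-1}=K_{\varpi_F}\Phi_LK_{\varpi_F}^{-1}$. An entry of $\bar p\,\Phi_L$ has row weight $\mu\notin F$ and column weight $\mu'\in F$. Its coefficients multiply the generalized eigenvalues of $g$ by $q^{(\varpi_F,\mu-\mu')}$, and this exponent is negative by Proposition~\ref{prop:stable}. Choose an eigenvalue $c$ of $g$ such that no $cq^r$ with rational $r>0$ is an eigenvalue. Then $W'$ lies in the sum of the other generalized eigenspaces.

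Next we show that $W'$ is invariant. Let $\pi\colon W\to W/W'$ be the projection, and put $Y=\pi L_1(u)L_2(v)$. Since $\pi\bar pL=0$, we have $\bar p_1Y=0$, and \eqref{rll} gives $\bar p_2RY=0$. The space
\begin{gather*}
(V_F\ot V)\cap R(z)^{-1}(V\ot V_F)
\end{gather*}
contains $V_F\ot V_F$. Letting $z\to0$ shows that its dimension is at most $(\dim V_F)^2$, so the two spaces are equal. Therefore $\bar p_2Y=0$, which means that the coefficients of $L$ preserve $W'$.

By irreducibility, $W'=0$, and so $\bar pL=0$. The same argument for the transpose shows that $L$ vanishes on $\ker p_{F'}\ot W$. The invertibility of $L^\circ$ was established above.
\end{proof}

By Lemma~\ref{lem:sym} and Witt's theorem, the map $\nu_i\mapsto\mu_i$ extends to an isometry of $E$. Lift it to an isometry of $\widehat E$ which preserves $\delta$ and the homogeneous gradation. Use it to relabel $\Pi_{F'}$ and the weights of $V_{F'}$; this changes neither the algebra nor the $R$-matrix. A coefficient of an entry of $L^\circ$ with row weight $\mu$ and column weight $\nu$ now multiplies the eigenvalues of $g_i$ by $q^{(\mu_i,\mu-\nu)}$.

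By irreducibility, $W$ is the sum of the joint eigenspaces of the $g_i$, and all of them are reached from any one by such coefficients. The numbers $q^{(\mu_i,\ga)}$ determine any vector $\ga$ in the span of the $\mu_i$. Consequently, {\em $W$ has a grading for which $L^\circ$ has weight zero}. After a shift, this grading is centered.

\subsection{Invertible $L$-operators}\label{subsec:inv}

In the next proposition, $A$ and $A'$ are irreducible modules over $\U_\Pi$ and $\U_{\Pi'}$ on which all generators $e_\be$ and $f_\be$ act by nonzero operators. Each is taken in its own principal gradation.

\begin{Proposition}\label{prop:inv}
Let $W$ be a centered graded space, and let $L(u)\colon A'\ot W\to A\ot W$ be an invertible Puiseux series of weight zero whose coefficients act irreducibly on $W$. Suppose that
\begin{gather}\label{rllAA}
R_A(u/v)\,L_1(u)\,L_2(v)=L_2(v)\,L_1(u)\,R_{A'}(u/v).
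\end{gather}
Then $W$ has the structure of an irreducible $\U_\Pi$-module, and $L(u)$ is a scalar multiple of $L_{A,W}(u)\,S$ for a diagram map $S\colon A'\to A$.
\end{Proposition}

\begin{proof}
We use induction on $\dim A$. If $\dim A=1$, then $\Pi$ and $\Pi'$ are empty. The spaces $A$ and $A'$ have the same weight, since $L(u)$ is invertible of weight zero. By \eqref{rllAA}, the coefficients of $L(u)$ commute, and so $\dim W=1$.

Now let $\dim A>1$, and let $\ep$ be the least degree of an element of $\Pi$ or $\Pi'$. After multiplying by a power of $u$, write
\begin{gather*}
L(u)=\Lambda(u)\,\Kc,\qquad \Lambda(u)=\sum_{r\geqslant0}\Lambda_ru^r,\qquad \Lambda_0\ne0.
\end{gather*}
Also write $R_A=\Omega\,\Kc$ and $R_{A'}=\Omega'\,\Kc$, and give the factor $W$ the label $3$. The operator $\Kc_{12}\Kc_{13}$ commutes with $L_{23}(v)$, because the latter has weight zero. So \eqref{rllAA} becomes
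\begin{gather}\label{rew}
\Omega_{12}\,\big(\Kc_{12}\Lambda_{13}(u)\Kc_{12}^{-1}\big)\,L_{23}(v)=L_{23}(v)\,\Lambda_{13}(u)\,\big(\Kc_{13}\Omega'_{12}\Kc_{13}^{-1}\big).
\end{gather}
We expand this identity in $u$ by means of \eqref{first}. In the first factor we apply a linear function $\omega$ supported on the part of $\Hom(A',A)$ of weight $-\ga$.

{\em The constant term.} The operator $X=\omega(\Lambda_0)$ has weight $\ga$ and satisfies
\begin{gather}\label{normal}
(K_\ga\ot X)\,L(v)=L(v)\,(1\ot X).
\end{gather}
The kernel of any such $X$ is preserved by the coefficients of $L(v)$. Hence $X=0$ if $\ga\ne0$, while $X$ is a scalar if $\ga=0$. Thus $\Lambda_0=\tau\ot1$ for a nonzero map $\tau\colon A'\to A$ of weight zero.

{\em The coefficient of $u^\ep$.} For a given $\ga\ne0$, there is at most one $\be\in\Pi$ of weight $\ga$ and degree $\ep$, and at most one such $\be'\in\Pi'$. Put $X=-\big(q_\ga-q_\ga^{-1}\big)^{-1}\omega(\Lambda_\ep)$. Then
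\begin{gather}\label{fo}
\big(K_\ga\ot X+\omega(f_\be\tau)\,v^{-\ep}e_\be\ot1\big)\,L(v)
=L(v)\,\big(1\ot X+\omega(\tau f_{\be'})\,v^{-\ep}e_{\be'}\ot K_\ga\big).
\end{gather}
If $\be$ or $\be'$ does not exist, the corresponding generators are read as zero.

We claim that $\omega(f_\be\tau)=0$ if and only if $\omega(\tau f_{\be'})=0$. Suppose that only the second number vanishes. Let $j\geqslant0$ and $l\geqslant1$ be maximal such that $X^j\ne0$ and $e_\be^{\,l}\ne0$. The two summands in the left bracket of \eqref{fo} commute up to the factor $q^{(\ga,\ga)}$. By the $q$-binomial formula, the $(j+l)$-th power of their sum is a nonzero multiple of $e_\be^{\,l}K_\ga^{\,j}\ot X^j$. But the sum is conjugate to $1\ot X$, whose $(j+l)$-th power is zero. This is a contradiction. The other case is the same.

Since $\omega$ is arbitrary, $f_\be\tau$ and $\tau f_{\be'}$ are either both zero or nonzero multiples of each other.

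{\em Matching one component.} Some component $\Pi_1$ of $\Pi$ has degree $\ep$. Otherwise $\tau f_{\be'}=0$ for all $\be'$ in a component of $\Pi'$. The images of these $f_{\be'}$ span $A'$ by (F3), and so $\tau=0$, which is false.

Write $A=A_1\ot A_2$, where $A_1$ is a centered irreducible $\U_{\Pi_1}$-module and $A_2$ is an irreducible module over the remaining components. The image of $\tau$ is $\U_{\Pi_1}^{\leqslant0}$-stable, so it is a sum of copies of $A_1$. Thus $f_\be\tau\ne0$ for all $\be\in\Pi_1$. Each such $\be$ therefore has a partner $\be'\in\Pi'$, and $f_\be\tau=c_\be\,\tau f_{\be'}$ with $c_\be\ne0$.

The partners have the same Cartan matrix and degrees as $\Pi_1$. A proper subdiagram of a connected affine diagram is of finite type, so they form a component $\Pi'_1$ of $\Pi'$, with the same null root. Write $A'=A'_1\ot A'_2$ accordingly. By (F3), the existence of $\tau$ yields a diagram map $S^{(1)}\colon A'_1\to A_1$ with $S^{(1)}e_{\be'}=c_\be\,e_\be S^{(1)}$ and $S^{(1)}f_{\be'}=c_\be^{-1}f_\be S^{(1)}$. In view of \eqref{RSS}, we may use it to identify $A'_1$ with $A_1$, and so assume that all $c_\be$ equal $1$.

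{\em The action on $W$.} For $\be\in\Pi_1$, choose $\omega$ with $\omega(f_\be\tau)=1$, and let $e_\be$ act on $W$ by the corresponding operator $X$. Then \eqref{fo} reads
\begin{gather}\label{Lint}
\Delta^{\op}(e_\be)\,L(v)=L(v)\,\Delta(e_\be).
\end{gather}
A Serre element $\Sigma$ in these generators has nonzero weight $\ga$. The formula $\Delta(\Sigma)=\Sigma\ot K_\ga+1\ot\Sigma$ holds before the Serre relations are imposed. Since $\Sigma$ vanishes on $A_1$, its action on $W$ satisfies \eqref{normal}, and is therefore zero. So $W$ is a graded $\U_{\Pi_1}^{\geqslant0}$-module.

{\em Splitting off the component.} By \eqref{int} and \eqref{Lint}, Lemma~\ref{lem:uni} applies to $L_{A_1,W}(u)^{-1}L(u)$, with $Y=A'_2\ot W$ and $Y'=A_2\ot W$. It gives
\begin{gather*}
L(u)=L_{A_1,W}(u)\,Z(u),\qquad Z(u)\colon\ A'_2\ot W\to A_2\ot W,
\end{gather*}
where the coefficients of $Z(u)$ commute with $\U_{\Pi_1}^{\geqslant0}$. These two commuting sets of operators together act irreducibly. Hence $W=W_1\ot W_2$, where $\U_{\Pi_1}^{\geqslant0}$ acts irreducibly on $W_1$, and the coefficients of $Z(u)$ act irreducibly on $W_2$.

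The operators $K_\mu$ with $\mu$ in the span of $\Pi_1$ act on $W_1$, and those with $\mu$ orthogonal to $\Pi_1$ act on $W_2$. So both factors are centered graded spaces. By (F3), $W_1$ is the restriction of an irreducible $\U_{\Pi_1}$-module. No rescaling of the $k_\be$ is needed, because $W_1$ is centered.

Finally, $R_A$ is the product of $R_{A_1}$ and $R_{A_2}$, and similarly for $A'$. Cancelling the relation \eqref{rll} for $L_{A_1,W_1}(u)$ from \eqref{rllAA}, we see that $Z(u)$ satisfies the hypotheses of the proposition for $A_2$, $A'_2$ and $W_2$. The induction hypothesis completes the proof.
\end{proof}

\subsection{The classification theorem}\label{subsec:main}

Recall that $V$ is any irreducible module over a twisted or untwisted quantum affine algebra. We return to the homogeneous gradation and take diagram maps to be rational in $u$.

\begin{Theorem}\label{thm:main}\quad
\begin{enumerate}\itemsep=0pt
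\item[$1.$] Every irreducible family of $L$-operators on a finite-dimensional space $W$ has the form
\begin{gather}\label{main}
L^a(u)=\chi_a\;\iota_F\,\overline L_{V_F,W}(u)\,S(u)\,p_{F'},\qquad \chi_a\in\KK_a .
\end{gather}
Here $F$ and $F'$ are faces, $S(u)\colon V_{F'}\to V_F$ is a diagram map, and $W$ is a centered irreducible $\U_F$-module.
\item[$2.$] Every choice of these data, with the $\chi_a$ not all zero, defines an irreducible family.
\item[$3.$] The family, taken up to a change of basis in $W$, determines the faces $F$ and $F'$, the Drinfeld polynomials of the $\U_F$-module $W$, and the map $S(u)$ up to a scalar factor.
\end{enumerate}
\end{Theorem}

\begin{proof}
By Propositions~\ref{prop:rat} and~\ref{prop:supp}, the members of the family are scalar multiples of $\iota_FL^\circ(u)\,p_{F'}$, where $L^\circ(u)$ is rational and invertible. By Proposition~\ref{prop:levi}, $L^\circ(u)$ satisfies \eqref{rllAA} with $A=V_F$ and $A'=V_{F'}$. Give $W$ the grading constructed at the end of Section~\ref{subsec:red}, pass to principal gradations on both faces, and apply Proposition~\ref{prop:inv}. This proves Part~1.

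The operator \eqref{main} satisfies \eqref{fam}. This follows from the Yang--Baxter equation for $\U_F$, from \eqref{RSS}, and from the compatibility of $R(z)$ with $\iota_F\ot\iota_F$ and $p_{F'}\ot p_{F'}$. An invariant subspace of $W$ is preserved by the coefficients of $L_{V_F,W}(u)$. The terms $1$ and $f_\be\ot e_\be$ of $\Theta$ show that it is then preserved by all $K_\be$ and $e_\be$. So Part~2 follows from (F3).

In Part~3, the faces are determined by the image and the kernel of \eqref{main}. Suppose that $L_{V_F,W}(u)\,S$ and $L_{V_F,\widetilde W}(u)\,\widetilde S$ are proportional, where $W$ and $\widetilde W$ are two module structures on the same space. We use principal gradations, so that $S$ and $\widetilde S$ are constant. The constant terms $\Kc S$ and $\widetilde\Kc\widetilde S$ are proportional, and hence $\widetilde\Kc^{-1}\Kc\in\End V_F\ot1$. The two gradings therefore differ by a shift. As both are centered, they coincide, and $S$ is proportional to $\widetilde S$. Comparing the terms $f_\be\ot e_\be$, we find that the $e_\be$ act in the same way on $W$ and $\widetilde W$. These modules are then isomorphic by (F3).
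\end{proof}

\subsubsection{Vector representations in types $A$, $B$, $C$ and $D$}

Let $\mathfrak g$ be $\mathfrak o_{2n+1}$, $\mathfrak{sp}_{2n}$ or $\mathfrak o_{2n}$, with $n\geqslant3$ in the last case. Let $V=\CC^N$ be the vector representation, with basis $y_1,\dots,y_N$ and matrix units $e_{ij}$, and put $i'=N+1-i$. Normalize the form so that the nonzero weights of $V$ have length $1$. Then $R(u/v)$ is a scalar multiple of Jimbo's matrix~\cite{j}, in the form $R(u,v)$ given in \cite[Section~3.2]{jlm}.

For an $n$-tuple $P$ of polynomials with constant term $1$, write $L_P(u)=\overline L_{V,W}(u)$, where $W$ has Drinfeld polynomials $P$. For an $(m-1)$-tuple $P$, define $L^{(m)}_P(u)$ in the same way from the vector representation of $\U_q(\widehat{\mathfrak{sl}}_m)$. For $m=1$ this operator is $1$. Introduce the matrices
\begin{gather*}
G_m(u)=u\,e_{1m}+\sum_{i=1}^{m-1}e_{i+1,i},\\
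S_0(u)=u\,e_{11'}+u^{-1}e_{1'1}+\sum_{i\ne1,1'}e_{ii},\qquad
S_n=e_{nn'}+e_{n'n}+\sum_{i\ne n,n'}e_{ii}.
\end{gather*}

\begin{Corollary}\label{cor:bcd}
Let $L^\pm(u)$ be Laurent series in $u^{\pm1}$ with coefficients in $\End(\CC^N\ot W)$, not both zero. Suppose that they satisfy \eqref{fam} and act irreducibly on the finite-dimensional space $W$. Then both are scalar multiples of one rational matrix $L(u)$, which has exactly one of the following forms.
\begin{enumerate}
\item[$1.$] $L(u)=L_P(u)\,D\,S(u)$. Here $D=\mathrm{diag}[d_1,\dots,d_N]$ is a constant invertible matrix with $d_id_{i'}$ independent of $i$, and
\begin{gather*}
S(u)=\begin{cases}S_0(u)^{a}&\text{for type $B_n$},\\
G_N(u)^{nc}&\text{for type $C_n$},\\
S_0(u)^{a}\,S_n^{\,b}\,G_N(u)^{nc}&\text{for type $D_n$},\end{cases}
\qquad a,b,c\in\{0,1\}.
\end{gather*}
\item[$2.$] There are subsets $I,J\subset\{1,\dots,N\}$ of the same size $m\geqslant1$, with $I\cap I'=J\cap J'=\varnothing$, such that the entries of $L(u)$ outside $I\times J$ vanish. The $I\times J$ submatrix equals $L_P^{(m)}(u)\,D\,G_m(u)^r$, where $D$ is a constant invertible diagonal matrix and $0\leqslant r<m$.
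\end{enumerate}
All these matrices are irreducible solutions. The parameters are unique, except that $D$ is determined only up to a scalar factor. For the vector representation of $\U_q(\widehat{\mathfrak{sl}}_N)$, the solutions are those of the second form, with arbitrary subsets $I$ and $J$ of the same size.
\end{Corollary}

\begin{proof}
In type $A$ the weight polytope is a simplex, whose faces correspond to the nonempty subsets $I$. In the other types it is a cross-polytope, whose proper faces are the simplices with $I\cap I'=\varnothing$. For a simplex with $m$ vertices, the base $\Pi_F$ has type $A_{m-1}^{(1)}$ and is empty if $m=1$. The restriction of $R(u,v)$ is the type $A$ matrix of size $m$, with the indices of $I$ taken in increasing order. The diagram automorphisms which preserve the weights of the vector representation are the rotations. The diagram maps are thus the scalar multiples of $D\,G_m(u)^r$.

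Faces related by a diagram map have the same dimension. So it remains to find the diagram maps $V\to V$ in types $B$, $C$ and $D$. The affine diagram has $2$, $2$ and $8$ automorphisms, respectively, which preserve the weights of $V$. The pullback of $V$ by each of them is a spectral shift of $V$, by the classification (F2), so a diagram map exists. It is a monomial matrix. Comparing weights and degrees shows that it is a scalar multiple of $D\,S(u)$, where $S(u)$ is on our list and $D$ is constant and diagonal.

Put $\xi=q^{2-N}$ in the orthogonal case and $\xi=q^{-2-N}$ in the symplectic case. By \cite[Section~3.2]{jlm}, the residue of $R(u,v)$ at $u=\xi v$ has rank one, with image spanned by
\begin{gather*}
\sum_{i=1}^N\varepsilon_i\,q^{\bar\imath}\,y_{i'}\ot y_i .
\end{gather*}
Here $\bar\imath$ is the inner product of the weight of $y_i$ with the half-sum of the positive roots of $\mathfrak g$. We have $\varepsilon_i=-1$ for $i>n$ in the symplectic case, and $\varepsilon_i=1$ otherwise. By \eqref{RSS}, the operator $DS(\xi v)\ot DS(v)$ preserves this line. Direct substitution shows that $S(\xi v)\ot S(v)$ preserves it for $S=S_0$, $S_n$ and $G_N^{\,n}$ in the relevant types. Hence so does $D\ot D$, which means that $d_id_{i'}$ is independent of $i$.

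Conversely, every such $D$ is a diagram map for the identity automorphism. So all matrices $D\,S(u)$ on the list are diagram maps, and the corollary follows from Theorem~\ref{thm:main}.
\end{proof}

\begin{Remark}
The zero mode conditions of \cite{jlm} exclude the second form. In the first form they force $S(u)=1$ and make $D^2$ a scalar matrix. What remains is a tuple of Drinfeld polynomials, a sign automorphism and the scalar factors, as in \cite[Theorem~3.11 and Corollary~3.12]{jlm}.
\end{Remark}

\subsubsection{Outlook}

The assumptions that $W$ is finite-dimensional and that $q$ is not a root of unity are used throughout, notably in Lemma~\ref{lem:sym} and in the comparison of nilpotency orders in \eqref{fo}. Without them one meets oscillator and cyclic $L$-operators, which are not of the form \eqref{main}. We have not treated the rational $R$-matrices of Yangians. We expect a similar description there, with $\iota_F$ and $p_{F'}$ moved by arbitrary elements of the simple Lie group.

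\end{document}
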